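\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newenvironment{claimproof}{\trivlist\item[\hskip\labelsep\textit{Proof of the claim}.]\ignorespaces}{\hfill$\vartriangleleft$\endtrivlist}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Circ}{\mathbb{R}/\mathbb{Z}}

\title{Homomorphism counts from a class excluding an induced minor, a vertex-minor or a pivot-minor do not determine graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Lov\'asz, a graph $G$ is determined up to isomorphism by the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$. This fails if $F$ is confined to a proper immersion-closed class, as shown by Jim\'enez, Moore, Quiroz and Yoo, or to a proper minor-closed class, by the recent proof of the weak Roberson conjecture. All of these classes are sparse. We settle the corresponding problem for three containment relations whose closed classes can be dense. If $\mathcal{M}$ is a proper class closed under induced minors, vertex-minors or pivot-minors, then some two non-isomorphic graphs of maximum degree at most six receive equally many homomorphisms from each member of $\mathcal{M}$. The same holds for every class that excludes a fat minor.

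The first three cases follow from one result on parity colourings. For every subcubic graph $J$ there is a connected graph $\Gamma$ such that every graph with a weak oddomorphism to $\Gamma$ has an induced subdivision of $J$ in which all paths have odd length. This cannot be extended to maximum degree four. The proof uses no structure theorem, and it includes a short proof of the weak Roberson conjecture.
\end{abstract}

\section{Introduction}

Many tests for graph isomorphism amount to counting patterns. Colour refinement counts trees, and the $k$-dimensional Weisfeiler--Leman algorithm counts graphs of treewidth at most $k$ \cite{Dvorak}. Two graphs are quantum isomorphic exactly when their counts of planar graphs agree \cite{MR}. The first thing to ask about such a test is whether it tells all non-isomorphic graphs apart.

All graphs in this paper are finite and simple. A \underline{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that sends edges to edges, and $\hom(F,G)$ is the number of these maps. For a graph class $\mathcal{M}$, we write $G=_{\mathcal{M}}H$ when $\hom(F,G)=\hom(F,H)$ for every $F\in\mathcal{M}$. The subject starts with a theorem of Lov\'asz.

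\begin{theorem}[\cite{Lovasz}]
Two graphs $G$ and $H$ with $\hom(F,G)=\hom(F,H)$ for every graph $F$ are isomorphic.
\end{theorem}

A class is \underline{proper} if some graph lies outside it. Roberson \cite{Roberson} began a systematic study of the proper classes $\mathcal{M}$ for which $=_{\mathcal{M}}$ is still isomorphism. Table~\ref{tab:known} collects the main answers.

\begin{table}[h]
\centering
\begin{tabular}{|p{6.2cm}|c|l|}
\hline
\textbf{Graph class $\mathcal{M}$} & \textbf{Is $=_{\mathcal{M}}$ isomorphism?} & \textbf{Source}\\
\hline
$2$-degenerate graphs & yes & \cite{Dvorak}\\ \hline
No $K_5$ topological minor & yes & \cite{NS}\\ \hline
Bounded treewidth & no & \cite{CFI,Dvorak}\\ \hline
Planar graphs & no & \cite{AMRSSV,MR}\\ \hline
Bounded degree & no & \cite{Roberson}\\ \hline
Bounded clique-width & no & \cite{CFI,dense}\\ \hline
Proper and immersion-closed & no & \cite{JMQY}\\ \hline
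Proper and minor-closed & no & \cite{weak}\\ \hline
Proper and closed under induced minors, vertex-minors or pivot-minors & no & Theorem~\ref{thm:main}\\ \hline
Excluding a fat minor & no & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Classes whose homomorphism counts do, or do not, determine all graphs.}
\label{tab:known}
\end{table}

Roberson conjectured that the answer is negative for every proper minor-closed class. Neuen and Seppelt \cite{NS} confirmed this for vortex-free classes, and Jim\'enez, Moore, Quiroz and Yoo \cite{JMQY} proved the analogue for immersions. The conjecture itself, now called the weak Roberson conjecture, was recently proved by Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young.\footnote{We know this working paper through the account in \cite{Certik} and have not compared the proofs. We do not use its result.}

\begin{theorem}[\cite{weak}]\label{thm:weak}
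For no proper minor-closed class $\mathcal{M}$ is $=_{\mathcal{M}}$ the isomorphism relation.
\end{theorem}

A proper class closed under minors or immersions has bounded average degree. Much less is known about dense classes. Curticapean, Neuen, Nikabadi, Seppelt and Young \cite{dense} treated bounded clique-width. They showed that on graphs with no large biclique it is no stronger than the Weisfeiler--Leman algorithm of some fixed dimension, and so it does not capture isomorphism. Beyond bounded clique-width, the standard substitutes for minors in dense graphs are the following.

\begin{definition}
An \underline{induced minor} of a graph is obtained by deleting vertices and contracting edges. To \underline{locally complement} at $v$ is to complement the subgraph induced by $N(v)$, and to \underline{pivot} on an edge $uv$ is to locally complement at $u$, $v$ and $u$ in turn. A \underline{vertex-minor} is obtained by vertex deletions and local complementations, and a \underline{pivot-minor} by vertex deletions and pivots.
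\end{definition}

For example, string graphs form a proper induced-minor-closed class, and circle graphs form a proper vertex-minor-closed class. There is also a metric substitute for minors, which is central to coarse graph theory \cite{GP}.

\begin{definition}
A \underline{$k$-fat $K_t$-minor} in a graph consists of connected vertex sets $B_1,\dots,B_t$ and a $B_i$--$B_j$ path $P_{ij}$ for all $i<j$. Any two of these sets and paths must be at distance at least $k$, except for the pairs $P_{ij},B_i$ and $P_{ij},B_j$. A class \underline{excludes a fat minor} if, for some $k$ and $t$, none of its members has a $k$-fat $K_t$-minor.
\end{definition}

Does Theorem~\ref{thm:weak} hold for these relations? To our knowledge this case of Roberson's problem was open for each of the four. We show that it holds for all of them.

\begin{theorem}\label{thm:main}
Let $\mathcal{M}$ be a proper class closed under induced minors, vertex-minors or pivot-minors, or a class that excludes a fat minor. Then $G=_{\mathcal{M}}H$ for some non-isomorphic graphs $G$ and $H$ of maximum degree at most six.
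\end{theorem}

Every minor-closed class is closed under induced minors, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:weak}. Its first three cases come from a statement that mentions no closure operation. A graph is \underline{subcubic} if its maximum degree is at most three. An \underline{odd subdivision} of a graph is obtained by replacing each edge with a path of odd length, possibly of length one.

\begin{theorem}\label{thm:subcubic}
For every subcubic graph $J$ there are non-isomorphic graphs $G$ and $H$, of maximum degree at most six, such that every graph $F$ with $\hom(F,G)\neq\hom(F,H)$ has an odd subdivision of $J$ as an induced subgraph.
\end{theorem}

This also covers hereditary classes that are closed under none of the relations above. For instance, $J=C_4$ gives the even-hole-free graphs. The degree bound on $J$ is best possible: by \cite{NS}, any two non-isomorphic graphs are distinguished by a graph that contains no subdivision of $K_5$ at all.

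Like \cite{JMQY}, we work with Roberson's oddomorphisms \cite{Roberson}.

\begin{definition}
Let $f$ be a homomorphism from $F$ to a graph $\Gamma$ without isolated vertices. A vertex $v$ of $F$ is \underline{$f$-odd} if $|N_F(v)\cap f^{-1}(y)|$ is odd for every neighbour $y$ of $f(v)$, and \underline{$f$-even} if all these numbers are even. We call $f$ an \underline{oddomorphism} if
\begin{enumerate}
\item each vertex of $F$ is $f$-odd or $f$-even, and
\item each set $f^{-1}(x)$ contains an odd number of $f$-odd vertices.
\end{enumerate}
We call $f$ a \underline{weak oddomorphism} if it restricts to an oddomorphism from some subgraph of $F$ to $\Gamma$.
\end{definition}

We think of the vertices of $\Gamma$ as colours. By a theorem of Roberson, our task reduces to the next two results.

\begin{theorem}\label{thm:odd}
For every subcubic graph $J$ there is a connected subcubic graph $\Gamma$ such that every graph with a weak oddomorphism to $\Gamma$ has an odd subdivision of $J$ as an induced subgraph.
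\end{theorem}

\begin{theorem}\label{thm:fat}
For all $k\geq1$ and $t\geq2$ there is a connected subcubic graph $\Gamma$ such that every graph with a weak oddomorphism to $\Gamma$ has a $k$-fat $K_t$-minor.
\end{theorem}

Two things change when we leave minors and immersions. First, $\Gamma$ can no longer be a large clique, since every induced minor of a clique is a clique. Second, we may not discard the edges of $F$ outside the subgraph that carries the oddomorphism, although these edges obey no parity condition.

Our graphs $\Gamma$ are very large, and we leave the following open.

\begin{question}
In Theorem~\ref{thm:odd}, can the order of $\Gamma$ be bounded by a polynomial in the order of $J$?
\end{question}

Section~\ref{sec:prelims} contains three short lemmas. In Section~\ref{sec:equidistant} we construct $\Gamma$ and find the configuration on which both proofs rest. Theorems~\ref{thm:odd} and~\ref{thm:fat} are proved in Section~\ref{sec:subdivision}, and Theorems~\ref{thm:main} and~\ref{thm:subcubic} in Section~\ref{sec:counting}. We close this section with a sketch of the argument.

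Our first step resembles one in \cite{JMQY}. Under an oddomorphism, the edges between two colour classes decompose into cycles and paths that pair up the odd vertices. One deletes the cycles and splits off the paths. In \cite{JMQY} this produces a multigraph of large minimum degree. We instead use the split-off paths as the edges of a simplicial complex, and fill in faces of higher dimension using connected sets with more than two colours. If $\Gamma$ is built from a triangulated manifold, the complex inherits all the mod $2$ cohomology of that manifold. The chain map that shows this is similar to the homological minors of Wagner \cite{Wagner}.

Next we grow a connected set one vertex at a time. At some moment, the vertices at distance about $r$ from it still carry half of a long cup product. We pass to those vertices and repeat. After $t$ rounds we have $t$ connected sets that are far apart, and many odd cycles that are far apart and equidistant from all $t$ sets. Equidistance prevents a shortest route from a cycle to one set from passing close to another. The sets become the branch vertices of the subdivision, and each odd cycle corrects the parity of one path.

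Passing repeatedly to a level set goes back to Klein, Plotkin and Rao \cite{KPR} and to work on $\chi$-boundedness; see Davies \cite{Davies} for vertex-minors. Keeping half of a cup product on a fibre is a Lusternik--Schnirelmann argument, used in this way by Gromov \cite{Gromov}. The closest structural result we know is due to Hickingbotham, Illingworth, Micek and Walczak \cite{HIMW}. They bound the asymptotic dimension of graphs that exclude a planar fat minor or a string graph as an induced minor, and they record the general case as open. We need no bound on asymptotic dimension, because cup products can be controlled with arbitrarily thin open sets.

\section{Preliminaries}
\label{sec:prelims}

A set of vertices is \underline{connected} if it is non-empty and induces a connected subgraph. Two sets are \underline{anticomplete} if they are disjoint and no edge joins them. We write $N[X]$ for $X$ together with its neighbours, and we often identify a path or cycle with its vertex set.

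\subsection{Odd subdivisions of subcubic graphs}

An \underline{expansion} of a graph $R$ is formed as follows. Replace each vertex $v$ by a path $P_v=v_0v_1\cdots v_{2\deg(v)}$. Replace each edge $uv$ by an edge from an even-indexed vertex of $P_u$ to an even-indexed vertex of $P_v$, so that these new edges form a matching. Every expansion is subcubic.

\begin{lemma}\label{lem:expansion}
Every odd subdivision of an expansion of $R$ has $R$ both as an induced minor and as a pivot-minor.
\end{lemma}

\begin{proof}
Cut each subdivided path $P_v$ into consecutive paths of length two. Do the same with each subdivided edge of $R$, leaving out its last edge. The middle vertex of each of these short paths has degree two. Their union is a forest, and contracting it gives $R$ without creating loops or parallel edges. So $R$ is an induced minor.

Now contract the short paths one at a time, and let $yxz$ be the current one. Since no loop or parallel edge ever arises, $y$ and $z$ are non-adjacent and $x$ is their only common neighbour. Among the vertices other than $x$ and $y$, pivoting on $xy$ complements exactly the pairs between $z$ and $N(y)\setminus\{x\}$ (see \cite{Oum}). Hence pivoting on $xy$ and then deleting $x$ and $y$ has the same effect as contracting $yxz$. So $R$ is a pivot-minor.
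\end{proof}

The next fact is well known.

\begin{lemma}\label{lem:claw}
Any three vertices of degree one in a connected triangle-free graph are the leaves of an induced subdivision of $K_{1,3}$.
\end{lemma}

\begin{proof}
Call the vertices $x,y,z$. Let $P$ be a shortest $x$--$y$ path, and let $Q$ be a shortest path from $z$ to $N[P]$, with last vertex $q$. Then $q\notin P$, and every neighbour of $q$ on $P$ is an internal vertex of $P$. If there is only one such neighbour, take $P\cup Q$. Otherwise the first and the last of them are non-adjacent, and we delete from $P\cup Q$ the vertices of $P$ strictly between these two.
\end{proof}

\subsection{Cup products}

Chains and cohomology have coefficients in $\Ftwo$ throughout, so cup products commute. We do not distinguish a simplicial complex from its geometric realisation. The only facts we need beyond the definitions are the cohomology rings of projective spaces and circles, the K\"unneth formula, and the following standard lemma; see \cite[Section 3.2]{Hatcher}.

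\begin{lemma}\label{lem:LS}
Let a space $Y$ be the union of open sets $U$ and $V$. If $\xi\in H^*(Y)$ restricts to zero on $U$ and $\eta\in H^*(Y)$ restricts to zero on $V$, then $\xi\eta=0$.
\end{lemma}

\begin{proof}
The classes lift to $H^*(Y,U)$ and $H^*(Y,V)$. Their product therefore lifts to $H^*(Y,U\cup V)=0$.
\end{proof}

\section{Oddomorphisms force equidistant sets}
\label{sec:equidistant}

Fix integers $t,m\geq1$ and $r\geq20$. We first define a graph $\Gamma=\Gamma(t,m,r)$.

Let $n=2^t$ and $M=\mathbb{RP}^n\times(\Circ)^n$, and let $\theta_1,\dots,\theta_n\colon M\to\Circ$ be the projections to the circles. Let $w\in H^1(M)$ be the pull-back of the generator of $H^1(\mathbb{RP}^n)$, and let $\alpha_k$ be the pull-back under $\theta_k$ of the generator of $H^1(\Circ)$. For $S\subseteq\{1,\dots,n\}$ put
\[
\xi_S=\prod_{k\in S}w\alpha_k .
\]
By the K\"unneth formula, $\xi_{\{1,\dots,n\}}=w^n\alpha_1\cdots\alpha_n\neq0$.

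Let $\varepsilon=1/(10rm)$. Choose a finite triangulation $\Sigma$ of $M$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item For each vertex $v$, the subcomplex induced by the vertices at distance at most $5r$ from $v$ in the $1$-skeleton lies in a contractible open subset of $M$.
\item For each $k$, the values of $\theta_k$ at any two points of a simplex are at distance less than $\varepsilon$.
\end{enumerate}
Since $M$ is a compact manifold, both properties hold after enough barycentric subdivisions of any triangulation, by Lebesgue's number lemma and uniform continuity. Let $z$ be a simplicial $1$-cocycle of $\Sigma$ that represents $w$, and put $z(vv)=0$ for each vertex $v$.

To obtain $\Gamma$, take an expansion of the $1$-skeleton of $\Sigma$, and subdivide once each edge that corresponds to an edge $e$ of $\Sigma$ with $z(e)=0$. The graph $\Gamma$ is connected and subcubic. Define $\pi\colon V(\Gamma)\to V(\Sigma)$ by sending $P_v$ to $v$, and sending the vertex that subdivides $e$ to either end of $e$.

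Let $c(x)=1$ if $x$ is a subdividing vertex or an odd-indexed vertex of some $P_v$, and let $c(x)=0$ otherwise. Every edge $xy$ of $\Gamma$ satisfies $z(\pi(x)\pi(y))+c(x)+c(y)=1$ in $\Ftwo$. Summing along a closed walk $x_0x_1\cdots x_\ell$ of $\Gamma$ gives
\begin{equation}\label{eq:parity}
\sum_{i=1}^{\ell}z\bigl(\pi(x_{i-1})\pi(x_i)\bigr)\equiv\ell\pmod 2 .
\end{equation}

For the rest of the section, let $f$ be a weak oddomorphism from a graph $F$ to $\Gamma$, and let $g=\pi\circ f$.

\begin{definition}
A \underline{cell} is a connected set $Z\subseteq V(F)$ such that $g(Z)$ is a simplex of $\Sigma$. Let $\Delta$ be the simplicial complex whose simplices are the non-empty subsets of cells, and let $d$ be the distance in the $1$-skeleton of $\Delta$.
\end{definition}

Cells are defined using all edges of $F$. Each edge of $F$ is a cell, so $d$ is at most the distance in $F$. In particular, two sets with $d(X,Y)\geq2$ are anticomplete. From now on, distances between vertices of $F$ are measured by $d$ unless we say otherwise.

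The map $g$ is simplicial from $\Delta$ to $\Sigma$. We say that $X\subseteq V(F)$ \underline{carries} a class $\xi\in H^*(M)$ if $g^*\xi$ has non-zero restriction to the induced subcomplex $\Delta[X]$. The next lemma is the only place where we use the parity conditions on $f$.

\begin{lemma}\label{lem:inject}
The set $V(F)$ carries every non-zero class in $H^*(M)$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $\Sigma$, let $\Delta_\sigma$ consist of the non-empty subsets of cells $Z$ with $g(Z)\subseteq\sigma$. This subcomplex is a disjoint union of full simplices, one for each component of $F[g^{-1}(\sigma)]$, so it has no homology in positive degrees. If $\sigma'\subseteq\sigma$ then $\Delta_{\sigma'}\subseteq\Delta_\sigma$. We construct a chain map $\varphi$ from $\Sigma$ to $\Delta$ such that $\varphi(\sigma)$ is a chain of $\Delta_\sigma$ for every $\sigma$.

Let $F'$ be a subgraph of $F$ on which $f$ is an oddomorphism. For $x\in V(\Gamma)$, let $O_x$ be the set of vertices of colour $x$ that are $f$-odd in $F'$. We also regard $O_x$ as a $0$-chain. For each vertex $v$ of $\Sigma$, put $\varphi(v)=O_{v_0}$.

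Let $xy$ be an edge of $\Gamma$. In the subgraph of $F'$ induced by the colours $x$ and $y$, the vertices of odd degree are exactly those in $O_x\cup O_y$. So this subgraph decomposes into cycles and paths, with each vertex of $O_x\cup O_y$ an end of exactly one path and no other vertex an end. As in \cite{JMQY}, discard the cycles and split off the paths, that is, replace each path by the pair of its ends. Each path is a cell, so these pairs are edges of $\Delta$. Their sum $E_{xy}$ has boundary $O_x+O_y$.

For an edge $uv$ of $\Sigma$, consider the path of $\Gamma$ from $u_0$ to $v_0$ that follows $P_u$, then the (possibly subdivided) edge corresponding to $uv$, and then $P_v$. Let $\varphi(uv)$ be the sum of $E_{xy}$ over the edges $xy$ of this path. This is a chain of $\Delta_{uv}$ with boundary $\varphi(u)+\varphi(v)$.

Now let $\sigma$ have dimension $k\geq2$, and suppose that $\varphi$ is defined in lower dimensions. Then $\varphi(\partial\sigma)$ is a $(k-1)$-cycle of $\Delta_\sigma$. It is therefore the boundary of a $k$-chain of $\Delta_\sigma$, which we take as $\varphi(\sigma)$.

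Let $g_\#$ be the chain map induced by $g$. We show by induction on dimension that $g_\#\varphi(\sigma)=\sigma$. For a vertex $v$ this holds because $|O_{v_0}|$ is odd. If $\sigma$ has dimension $k\geq1$, then $g_\#\varphi(\sigma)$ is a $k$-chain of the simplex $\sigma$, so it is $0$ or $\sigma$. Its boundary is $\partial\sigma\neq0$, so it is $\sigma$. Hence $\varphi^*g^*$ is the identity on $H^*(M)$, and $g^*$ is injective.
\end{proof}

\begin{lemma}\label{lem:cycles}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A set that lies within distance $5r$ of one vertex carries no class of positive degree.
\item No odd cycle of $F$ lies within distance $5r$ of one vertex. In particular, $F$ is triangle-free.
\item If $Y$ carries $w$, then $F$ has an induced odd cycle whose vertices are all within distance one of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g$ does not increase distances, so (a) follows from (T1). By \eqref{eq:parity}, the value of the cocycle $g^*z$ on a closed walk of $F$ is the parity of its length. So every odd cycle carries $w$, and (b) follows from (a).

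If $Y$ carries $w$, then $g^*z$ has value $1$ on some cycle in the $1$-skeleton of $\Delta[Y]$. Replace each edge of this cycle by a path of $F$ inside a cell that contains both its ends. The edge and the path lie in one simplex of $\Delta$, so the value of $g^*z$ does not change. We obtain a closed walk of odd length in $F$ within distance one of $Y$. A shortest odd cycle on its vertices is induced.
\end{proof}

In the next lemma, $d$ is still the distance in all of $\Delta$, and not the distance in $\Delta[X]$. This is what will allow us to find induced subgraphs.

\begin{lemma}\label{lem:sweep}
Suppose that $X$ carries $\xi\eta$, where $\xi$ and $\eta$ have positive degree. Then there is a non-empty set $A\subseteq X$ such that $\Delta[A]$ is connected and
\[
\{v\in X: r-1\leq d(v,A)\leq r+1\}
\]
carries $\xi$ or $\eta$.
\end{lemma}

\begin{proof}
Some component of $\Delta[X]$ carries $\xi\eta$, and carrying a class is preserved under taking supersets. So we may assume that $\Delta[X]$ is connected. Enumerate $X$ as $x_1,\dots,x_N$ so that each $x_i$ with $i\geq2$ is at distance one from an earlier vertex, and put $A_i=\{x_1,\dots,x_i\}$. Suppose that none of the sets $A_i$ is as required.

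For $v\in X$, let $\tau(v)$ be the least $i$ with $d(v,A_i)\leq r$. Extend $\tau$ affinely over each simplex to a continuous map $\Delta[X]\to[1,N]$. The open sets
\[
U_i=\tau^{-1}\bigl((i-1,i+1)\bigr),\qquad 1\leq i\leq N,
\]
cover $\Delta[X]$.

\begin{claim*}
Both $g^*\xi$ and $g^*\eta$ restrict to zero on each $U_i$.
\end{claim*}

\begin{claimproof}
Let $\sigma$ be a simplex of $\Delta[X]$ that meets $U_i$, and let $v$ be a vertex of $\sigma$. Since $\tau$ takes integer values at vertices, $\sigma$ has vertices $u$ and $u'$ with $\tau(u)\leq i\leq\tau(u')$. From $d(u,A_i)\leq r$ we get $d(v,A_i)\leq r+1$. If $i=1$, the claim now follows from Lemma~\ref{lem:cycles}(a).

Let $i\geq2$. Then $d(u',A_{i-1})\geq r+1$. Since $d(x_i,A_{i-1})=1$, we get $d(u',A_i)\geq r$, and so $d(v,A_i)\geq r-1$. Thus $U_i$ lies in the subcomplex induced by $\{v\in X:r-1\leq d(v,A_i)\leq r+1\}$. By assumption, this set carries neither class.
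\end{claimproof}

The sets $U_i$ with $i$ even are open and pairwise disjoint, so $g^*\xi$ restricts to zero on their union. Likewise $g^*\eta$ restricts to zero on the union of those with $i$ odd. By Lemma~\ref{lem:LS}, $X$ does not carry $\xi\eta$, a contradiction.
\end{proof}

\begin{prop}\label{prop:configuration}
The graph $F$ has connected sets $B_1,\dots,B_t$ and induced odd cycles $C_1,\dots,C_m$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d(B_i,B_{i'})\geq r-3$ whenever $i\neq i'$;
\item $d(C_j,C_{j'})\geq5r$ whenever $j\neq j'$;
\item $r-3\leq d(v,B_i)\leq r+1$ for all $i$ and $j$ and every vertex $v$ of $C_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inject}, $X_0=V(F)$ carries $\xi_{\{1,\dots,n\}}$. Let $1\leq i\leq t$, and suppose that $X_{i-1}$ carries $\xi_S$ for a set $S$ of size $2^{t-i+1}$. Split $S$ into halves $S'$ and $S''$, and apply Lemma~\ref{lem:sweep} to $\xi_S=\xi_{S'}\xi_{S''}$. We obtain $A_i\subseteq X_{i-1}$ such that $\Delta[A_i]$ is connected and
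\[
X_i=\{v\in X_{i-1}:r-1\leq d(v,A_i)\leq r+1\}
\]
carries $\xi_{S'}$ or $\xi_{S''}$. In the end, $X_t$ carries $w\alpha_k$ for some $k$.

Let $B_i$ be the union of the cells that meet $A_i$, that is, the set of vertices within distance one of $A_i$. It is connected in $F$, because cells are connected and $\Delta[A_i]$ is connected. If $i<i'$ then $A_{i'}\subseteq X_i$, so $d(A_i,A_{i'})\geq r-1$. This gives (i).

Let $\theta=\theta_k\circ g$, viewed as a map from $\Delta[X_t]$ to $\Circ$. Fix $j\in\{1,\dots,m\}$. Let $U$ be the set of points where $\theta\neq j/m$, and let $V$ be the set of points where $\theta$ is at distance less than $\varepsilon$ from $j/m$. These open sets cover $\Delta[X_t]$. The class $g^*\alpha_k$ restricts to zero on $U$, since a circle minus a point is contractible. By Lemma~\ref{lem:LS}, $g^*w$ has non-zero restriction to $V$.

Let $Y_j$ be the set of $v\in X_t$ with $\theta(v)$ within $2\varepsilon$ of $j/m$. By (T2) we have $V\subseteq\Delta[Y_j]$, so $Y_j$ carries $w$. Lemma~\ref{lem:cycles}(c) gives an induced odd cycle $C_j$ within distance one of $Y_j$. For $j\neq j'$, property (T2) gives $\varepsilon\, d(Y_j,Y_{j'})\geq1/m-4\varepsilon$. Hence $d(C_j,C_{j'})\geq10r-6$, which proves (ii). Finally, each vertex $v$ of $C_j$ is within distance one of $X_t$, so $r-2\leq d(v,A_i)\leq r+2$. Since $d(v,B_i)=d(v,A_i)-1$, we get (iii).
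\end{proof}

\section{Fat minors and induced odd subdivisions}
\label{sec:subdivision}

We keep the notation of Proposition~\ref{prop:configuration}. Let $p$ be a vertex of one of the cycles $C_j$. A \underline{leg} from $p$ to $B_i$ is a connected set $L$ that contains $p$, meets $B_i$, and satisfies
\begin{equation}\label{eq:leg}
d(p,u)+d(u,B_i)\leq r+2\qquad\text{for all }u\in L.
\end{equation}

\begin{lemma}\label{lem:leg}
There is a leg from $p$ to $B_i$. Every such leg is at distance at least $r/2-4$ from each $B_{i'}$ with $i'\neq i$.
\end{lemma}

\begin{proof}
Let $p=p_0,\dots,p_\ell$ be a shortest path from $p$ to $B_i$ in $\Delta$, so $\ell\leq r+1$. For $1\leq h\leq\ell$, choose a cell $Z_h$ that contains $p_{h-1}$ and $p_h$. Each $u\in Z_h$ has $d(p,u)\leq h$ and $d(u,B_i)\leq\ell-h+1$. So the union of these cells is a leg.

Now let $u$ lie in any leg from $p$ to $B_i$, and let $\delta=d(u,B_{i'})$. By Proposition~\ref{prop:configuration}(iii) and (i), both $d(p,u)$ and $d(u,B_i)$ are at least $r-3-\delta$. By \eqref{eq:leg} we have $2(r-3-\delta)\leq r+2$, so $\delta\geq r/2-4$.
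\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Take $\Gamma=\Gamma(t,m,r)$ with $m=\binom t2$ and $r=2k+20$, and let $F$ have a weak oddomorphism to $\Gamma$. Assign one of the $m$ cycles to each pair $i<j$. From a vertex of that cycle, take one leg to $B_i$ and one to $B_j$. Their union contains a $B_i$--$B_j$ path $P_{ij}$.

The sets $B_i$ are pairwise at distance at least $r-3$. The paths are pairwise at distance at least $5r-2(r+2)$. By Lemma~\ref{lem:leg}, $P_{ij}$ is at distance at least $r/2-4$ from each $B_h$ with $h\notin\{i,j\}$. All three bounds exceed $k$, and distances in $F$ are at least as large.
\end{proof}

For Theorem~\ref{thm:odd} we must also control the edges between the legs and the cycles. Let $C$ be one of the cycles $C_j$, let $D$ be an induced odd cycle of $F$, and let $s$ be a vertex of $D$. A \underline{tail} of $D$ at $s$ towards $B_i$ is a connected set $Q$ such that
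\begin{enumerate}
\item $Q$ meets $B_i$ and is contained in a leg from some vertex of $C$ to $B_i$, and
\item $Q$ is disjoint from $D$, and $s$ is the unique vertex of $D$ with a neighbour in $Q$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
Let $a,b\in\{1,\dots,t\}$ be distinct. There is an induced odd cycle $D\subseteq N[C]$ with a tail at a vertex $s_a$ towards $B_a$ and a tail at a vertex $s_b$ towards $B_b$, such that the two tails are anticomplete and $s_a,s_b$ are distinct and non-adjacent.
\end{lemma}

\begin{proof}
We first attach a single tail.

\begin{claim*}
Let $D\subseteq N[C]$ be an induced odd cycle, and let $L$ be a leg from a vertex $p\in C\cap D$ to some $B_i$. Then there is $q\in L\setminus D$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The cycle $D$ has a tail inside $L$, towards $B_i$, at a neighbour of $q$.
\item Some subpath of $D$ forms with $q$ an induced odd cycle, and this cycle has a tail inside $L$, towards $B_i$, at $q$.
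\end{enumerate}
\end{claim*}

\begin{claimproof}
Follow a path in $L$ from $B_i$ to $p$. It starts outside $N[D]$, because $d(D,B_i)\geq r-4$. Let $q$ be its first vertex in $N[D]$, and let $Q$ be the part before $q$. Then $q\notin D$, and $Q$ is anticomplete to $D$. If $q$ has only one neighbour in $D$, then (A) holds with the tail $Q\cup\{q\}$.

Otherwise the neighbours of $q$ divide $D$ into at least two paths, and one of these has odd length. Its ends are non-adjacent, because $F$ is triangle-free. So it forms with $q$ an induced odd cycle, and (B) holds with the tail $Q$.
\end{claimproof}

Consider the induced odd cycles $D$ that have a vertex $s$ with $D\setminus\{s\}\subseteq C$ and a tail $Q$ at $s$ towards $B_a$ or $B_b$. The claim, applied to $C$, shows that there is one. Choose a shortest such cycle $D$, and assume by symmetry that $Q$ goes towards $B_a$. Note that $D\subseteq N[C]$.

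By Lemma~\ref{lem:cycles}(b), some vertex $p$ of $D$ has $d(p,s)>5r$. It lies on $C$, so there is a leg $L$ from $p$ to $B_b$. By \eqref{eq:leg}, every vertex of $L$ is within distance $r+2$ of $p$, and every vertex of $Q$ is within distance $2r+5$ of $s$. Hence
\begin{equation}\label{eq:far}
d(L,Q\cup\{s\})>2r-7>3 .
\end{equation}
Apply the claim to $D$ and $L$. Let $D'$ be the cycle it provides, with its tail $Q'$ at $s'$.

Suppose that $s\notin D'$. Then (B) holds, and $D'\setminus\{q\}$ is a subpath of $D\setminus\{s\}$, so its vertices lie on $C$. By \eqref{eq:far}, neither neighbour of $s$ in $D$ is an end of this subpath. The subpath therefore misses at least three vertices of $D$. So $D'$ is shorter than $D$, contrary to our choice.

Thus $s\in D'$. By \eqref{eq:far}, the vertex $q$ is anticomplete to $Q$, so $Q$ is a tail of $D'$ at $s$. The same inequality shows that $Q$ and $Q'$ are anticomplete, and that $s$ and $s'$ are distinct and non-adjacent. Finally, $q$ has a neighbour in $D\setminus\{s\}\subseteq C$, so $D'\subseteq N[C]$. Hence $D'$ is as required.
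\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Every subcubic graph is an induced subgraph of a cubic graph, so we may assume that $J$ is cubic. Take $\Gamma=\Gamma(|V(J)|,|E(J)|,20)$, and let $F$ have a weak oddomorphism to $\Gamma$. Index the sets in Proposition~\ref{prop:configuration} by the vertices of $J$, and the cycles by its edges.

For each edge $e=ab$, apply Lemma~\ref{lem:switch} to $C_e$. We obtain a cycle $D_e$ with tails $Q_{e,a}$ and $Q_{e,b}$ at vertices $s_{e,a}$ and $s_{e,b}$. The cycle and its tails lie within distance $r+2$ of $C_e$. By Proposition~\ref{prop:configuration}(ii), they are anticomplete to the cycle and tails of any other edge. By Proposition~\ref{prop:configuration}(iii), $D_e$ is anticomplete to every set $B_h$. By Lemma~\ref{lem:leg}, $Q_{e,a}$ is anticomplete to every $B_h$ with $h\neq a$. It follows that the connected sets
\[
W_a=B_a\cup\bigcup_{e\ni a}Q_{e,a},\qquad a\in V(J),
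\]
are pairwise anticomplete and disjoint from all the cycles $D_e$. Moreover, a vertex of $D_e$ has a neighbour in $W_a$ if and only if $a$ is an end of $e$ and the vertex is $s_{e,a}$.

Fix $a$. Take the subgraph of $F$ induced by $W_a$ and the three vertices $s_{e,a}$, and attach a new leaf to each of these three. Apply Lemma~\ref{lem:claw} to the new leaves, and then remove them. What remains is an induced tree $T_a$ of $F$. It consists of three paths, possibly of length zero, from a vertex $c_a$ to the vertices $s_{e,a}$, and these paths share only $c_a$.

For each edge $e=ab$, the cycle $D_e$ contains two paths from $s_{e,a}$ to $s_{e,b}$. Both are induced, and their lengths have different parities. Keep the one that extends through $T_a$ and $T_b$ to a $c_a$--$c_b$ path of odd length. The trees $T_a$ and the chosen paths together form an induced subgraph of $F$, and this is an odd subdivision of $J$.
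\end{proof}

\section{From oddomorphisms to homomorphism counts}
\label{sec:counting}

We use Roberson's version of the construction of Cai, F\"urer and Immerman \cite{CFI}. Let $\Gamma$ be a connected graph with at least one edge, fix a vertex $x_0$, and let $i\in\{0,1\}$. The vertices of $\Gamma_i$ are the pairs $(x,S)$ in which $x\in V(\Gamma)$ and $S$ is a set of edges at $x$, where $|S|\equiv i\pmod2$ if $x=x_0$, and $|S|$ is even otherwise. Two vertices $(x,S)$ and $(y,T)$ are adjacent if $xy$ is an edge of $\Gamma$ that lies in both or neither of $S$ and $T$.

\begin{theorem}[{\cite[Theorem 3.13]{Roberson}}]\label{thm:roberson}
A graph $F$ satisfies $\hom(F,\Gamma_0)\neq\hom(F,\Gamma_1)$ if and only if it has a weak oddomorphism to $\Gamma$.
\end{theorem}

The identity map of $\Gamma$ is an oddomorphism, so $\Gamma_0$ and $\Gamma_1$ are not isomorphic. If $\Gamma$ is subcubic, then for each neighbour $y$ of $x$, the vertex $(x,S)$ has at most two neighbours of the form $(y,T)$. In this case $\Gamma_0$ and $\Gamma_1$ have maximum degree at most six.

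\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Take $\Gamma$ from Theorem~\ref{thm:odd}, and let $G=\Gamma_0$ and $H=\Gamma_1$. By Theorem~\ref{thm:roberson}, a graph $F$ with $\hom(F,G)\neq\hom(F,H)$ has a weak oddomorphism to $\Gamma$. So it has an induced odd subdivision of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no member of $\mathcal{M}$ has a $k$-fat $K_t$-minor, take $\Gamma$ from Theorem~\ref{thm:fat}. Then $\Gamma_0=_{\mathcal{M}}\Gamma_1$ by Theorem~\ref{thm:roberson}.

Every vertex-minor-closed class is closed under pivot-minors. So in the remaining cases, $\mathcal{M}$ is proper and closed under induced minors or under pivot-minors. Choose a graph $R\notin\mathcal{M}$, and let $J$ be an expansion of $R$. By Lemma~\ref{lem:expansion}, no member of $\mathcal{M}$ has an induced odd subdivision of $J$. The graphs $G$ and $H$ that Theorem~\ref{thm:subcubic} provides for $J$ therefore satisfy $G=_{\mathcal{M}}H$.
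\end{proof}

\end{document}
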